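\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lemm}[subsection]{Lemma}
\newtheorem{defn}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{nota}[subsection]{Notations}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\Ga}{\Gamma}
\newcommand{\ba}{\mathbf a}
\newcommand{\SL}{{\rm SL}}
\newcommand{\PSL}{{\rm PSL}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title[Kodaira dimension of moduli]{Kodaira dimension of moduli of elliptic fibrations with fixed monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}
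\subjclass{Primary 14J27, 14J10; Secondary 14H30}
\keywords{Elliptic fibrations, Hurwitz spaces, Varieties of general type}

\begin{abstract}
For a class of moduli spaces of elliptic surfaces over $\PP^1$ with fixed monodromy we find the exact point where rationality stops, and we prove that beyond it the spaces are of general type.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

A smooth projective variety over $\C$ is of general type if some pluricanonical map is generically finite. Such a variety is not unirational, and no rational curve passes through its general point. Many series of moduli spaces begin with rational varieties and continue with varieties of general type. Examples are the moduli of
\begin{itemize}
\item curves \cite{HM};
\item principally polarized abelian varieties \cite{Tai};
\item polarized K3 surfaces \cite{GHS}.
\end{itemize}
The hard part is usually to say where the change occurs.

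We consider this question for non-isotrivial Jacobian elliptic fibrations
$$
\E\to\PP^1
$$
with Euler characteristic $12r$ and monodromy group $\tilde\Ga\subset\SL_2(\Z)$. Following Bogomolov, Petrov and Tschinkel \cite{BPT}, we write $\cF_{r,\tilde\Ga}$ for their parameter space and call its irreducible components {\em moduli spaces}. These authors proved that the moduli spaces are rational for $r\le 2$, and predicted nonrational ones for larger $r$. The case $r=2$ was studied further in \cite{HL} and \cite{LP}.

Let $\Ga$ be the image of $\tilde\Ga$ in $\PSL_2(\Z)$ and $M_\Ga\simeq\PP^1$ its modular curve. The $j$-map of $\E$ factors as
$$
\PP^1\xrightarrow{\ j_\E\ }M_\Ga\xrightarrow{\ j_\Ga\ }\PP^1 .
$$
Let $H_\Ga$ be the group of deck transformations of $j_\Ga$. Choose distinct elliptic points $q_1,\dots,q_s\in M_\Ga$ of order two and a vector $\ba=(a_1,\dots,a_s)$ of positive integers, and put $n=\sum a_i$. A moduli space has {\em type} $(d,\ba)$ if its general member satisfies the following conditions:
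\begin{itemize}
\item $j_\E$ has degree $d$ and $2d-2$ distinct critical points;
\item exactly $a_i$ of these lie over $q_i$, and the others lie over distinct non-elliptic points;
\item there are no $*$-fibers, that is, no fibers ${\rm I}_m^*,{\rm II}^*,{\rm III}^*,{\rm IV}^*$.
\end{itemize}
Its dimension is then $2d-2-n$. We call $(d,\ba)$ {\em balanced} if the entries $a_i\ge2$ can be distributed among four (possibly empty) groups, each with sum at most $(d-2)/4$. This imposes no condition on the entries equal to $1$.

\medskip\noindent
{\bf Theorem.} {\em
Let $\cF$ be a moduli space of type $(d,\ba)$ and of positive dimension. Assume that at least three of the $a_i$ are equal to $1$ and that the divisor $\sum a_iq_i$ has trivial stabilizer in $H_\Ga$.
\begin{enumerate}
\item If $n\le d$, then $\cF$ is rational.
\item If $n>d$ and $(d,\ba)$ is balanced, then $\cF$ is of general type. In fact its canonical map is generically finite.
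\end{enumerate}}

Thus no intermediate Kodaira dimension occurs among these spaces. The second alternative can occur infinitely often for a single group.

\medskip\noindent
{\bf Corollary A.} {\em
Let $\Ga\subset\PSL_2(\Z)$ be any subgroup of finite index and genus zero with at least eight elliptic points of order two, and let $\tilde\Ga$ be its preimage in $\SL_2(\Z)$. For every $a\ge2$ there is a moduli space of elliptic surfaces over $\PP^1$ with monodromy $\tilde\Ga$ which has dimension $4a-2$ and is of general type.}

\medskip
The proof does not use the position of the points $q_i$. It therefore also answers an elementary question about rational functions.

\medskip\noindent
{\bf Corollary B.} {\em
Fix $s$ distinct points of $\PP^1$, where $3\le s<2d-2$. Consider the variety of simply branched rational functions of degree $d$ having these points among their critical values, up to change of the variable. If $s\le d$, it is rational. If $s>d$, each of its components is of general type.}

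\begin{rem}
We do not determine the birational type of all moduli spaces $\cF_{r,\tilde\Ga}$. Unbalanced types with $n>d$, and ramification over elliptic points of order three, are not treated. Our examples have large Euler characteristic, so they do not bear on the value $36$ suggested in \cite{BPT}.
\end{rem}

We now explain the method. The space $\cF$ is birational to a Hurwitz space of genus zero covers in which some branch points are fixed and the others move and are {\em unordered}. Farkas and Mullane \cite{FM} studied the Kodaira dimension of Hurwitz spaces in higher genus, with ordered branch points, by means of divisor classes. One-dimensional Hurwitz spaces of large genus are also known, for instance from the work of Kani \cite{Kani}. In our setting a computation of the canonical class would leave the problem of extending pluricanonical forms over quotient singularities. We avoid it by constructing forms of top degree directly. Their regularity amounts to square integrability, which can be tested on a finite cover.

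The forms are explicit products of resultants. The order of such a product at the boundary is a sum over the nodes of an admissible cover in the sense of Harris and Mumford \cite{HM}. A boundary computation of the same kind was carried out for the tau function by Kokotov, Korotkin and Zograf \cite{KKZ}. The point here is that, once $d+1$ critical points have fixed values, the exponents can be chosen so that the contribution of a node is essentially a sum of squares.

The paper is organized as follows. In Section~\ref{sect:covers} we introduce the spaces of covers, prove the rationality statement and describe the boundary. In Section~\ref{sect:forms} we define the forms and compute their orders. Section~\ref{sect:comb} contains the inequalities, and Section~\ref{sect:gen} the theorem for covers. In Section~\ref{sect:mod} we return to elliptic fibrations.

\section{Finite covers}
\label{sect:covers}

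\begin{nota}
\label{nota:R}
Let $q_1,\dots,q_s$ be arbitrary distinct points of $\PP^1$. We choose the coordinate so that they lie in $\C^*$. Fix $(d,\ba)$ with at least three $a_i$ equal to $1$ and with
$$
k:=2d-2-n\ge1 .
$$
Consider the maps $f\colon\PP^1\to\PP^1$ of degree $d$ with $2d-2$ distinct critical points, such that exactly $a_i$ of them lie over $q_i$ and the remaining $k$ have distinct values. We call the critical points over the $q_i$ {\em fixed} and the others {\em free}. Let $\cR$ be the variety of these maps, modulo the action of $\PGL_2$ on the source.

Choose three indices with $a_i=1$. The corresponding critical points $p_1,p_2,p_3$ will be called {\em marked}. Placing them at $0,1,\infty$ identifies $\cR$ with a subvariety of the space of rational maps.

Let $Y\to\cR$ be the finite \'etale cover on which all critical points are labelled. By the Riemann existence theorem (see \cite{Fu}), the free critical values define a finite \'etale map
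$$
Y\to U:=\{(w_1,\dots,w_k)\in(\PP^1\setminus\{q_1,\dots,q_s\})^k\mid w_i\ne w_j\text{ for }i\ne j\}.
$$
In particular $\cR$ is smooth of dimension $k$, or empty. We write $dw=dw_1\wedge\dots\wedge dw_k$.
\end{nota}

\begin{prop}
\label{prop:rat}
If $n\le d$ and $\cR$ is nonempty, then it is irreducible and rational.
\end{prop}

\begin{proof}
Let $D_i$ be the divisor of critical points over $q_i$. Three of these divisors are $0,1,\infty$. The others define a map from $\cR$ to a product $B$ of spaces $\Sym^{a_i}(\PP^1)$. For $D\in B$ let $L_D$ be the space of pairs $(P,Q)$ of binary forms of degree $d$ such that $P-q_iQ$ vanishes on $2D_i$ for all $i$. It is defined by $2n$ linear conditions.

These conditions are independent whenever $D$ comes from some $f=P/Q\in\cR$. Indeed, since $P$ and $Q$ are coprime, the map
$$
(P_1,Q_1)\mapsto P_1Q-PQ_1
$$
is onto the forms of degree $2d$. These in turn restrict surjectively to the scheme $\sum 2D_i$, of length $2n\le 2d$. On $2D_i$ the displayed form equals $Q(P_1-q_iQ_1)$, and $Q$ is invertible there.

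Hence $\cR$ is an open subset of the projective bundle with fibers $\PP(L_D)$ over the open part of $B$ where the conditions are independent.
\end{proof}

We compactify $U$ by the fiber $\overline U$ of $\overline M_{0,s+k}\to\overline M_{0,s}$ over $(q_1,\dots,q_s)$. It is smooth and projective, and its boundary has normal crossings \cite{Kn}. The boundary divisors are of two kinds:
\begin{itemize}
\item[(I)] the points $w_j$, $j\in J$, with $|J|\ge1$, tend to $w_0=q_i$;
\item[(II)] the points $w_j$, $j\in J$, with $|J|\ge2$, tend to a common point $w_0$ different from the $q_i$.
\end{itemize}
A transversal arc through a general point of such a divisor is given by $w_j=w_0+c_jt$ for $j\in J$, the other $w_j$ being constant. All limits may be assumed to lie in $\C^*$. A {\em boundary arc} is a lift of such an arc to $Y$, with coordinates in Puiseux series. Let $v$ be the valuation with $v(t)=1$.

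\begin{lemm}
\label{lemm:L2}
Let $\eta=\varphi\,dw$ be a regular $k$-form on $Y$. Assume that
$$
v(\varphi)+|J|>0\ \text{ in case {\rm (I)}},\qquad v(\varphi)+|J|>1\ \text{ in case {\rm (II)}},
$$
for all boundary arcs. Then $\eta$ is square integrable.
\end{lemm}

\begin{proof}
Near a point of $\overline U$ the boundary has an equation $t_1\cdots t_l=0$. A substitution $t_i=u_i^N$ trivializes the cover $Y\to U$. The order of $dw$ along a boundary divisor of $\overline U$ is $|J|-1$ in case (I) and $|J|-2$ in case (II). So the pullback of each branch of $\eta$ is meromorphic, of order $>-1$ along each divisor $u_i=0$. It is therefore holomorphic. The claim follows from the compactness of $\overline U$.
\end{proof}

Along a boundary arc the cover degenerates to an admissible cover $C\to T\cup T'$ \cite[\S4]{HM}. Here $T$ is the original target, $T'$ is a line carrying the colliding branch points, and $C$ is a tree of rational curves. We call the components over $T$ {\em main components} and those over $T'$ {\em bubbles}. We will use the following standard properties.
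\begin{itemize}
\item The nodes of $C$ are the preimages of $T\cap T'$. Each node $e$ joins a main component to a bubble, and both have the same ramification index $m_e$ at $e$.
\item Near $e$ the family has an equation $uu'=t^{1/m_e}$.
\item The critical points, zeros and poles of $f$ specialize to distinct smooth points of $C$. The zeros and poles lie on main components.
\end{itemize}
A node divides $C$ into two {\em sides}. The {\em degree} of a side is the sum of the degrees of its main components. It equals the number of zeros, and also the number of poles, of $f$ on that side.

\section{Differential forms}
\label{sect:forms}

In this section and the next two we assume that $n>d$ and that $(d,\ba)$ is balanced.

\begin{nota}
\label{nota:X}
Put $a=\lfloor(d-2)/4\rfloor$. Distribute the critical points over the $q_i$ with $a_i\ge2$ among four sets of size at most $a$, keeping points of one fiber together. All other fixed critical points are alone in their fibers. Since $n\ge d+1\ge4a+3$, we can use some of them to obtain a set of exactly $d+1$ fixed critical points
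$$
X=\{x_1,\dots,x_{d+1}\}=\{p_1,p_2,p_3\}\sqcup X_0\sqcup X_1\sqcup X_2\sqcup X_3\sqcup X_4 .
$$
Here $X_1,\dots,X_4$ are the four sets above, filled up to size $a$. We call them {\em classes}. The remaining critical points are denoted by $z_1,\dots,z_{d-3}$. The first $k$ are free, with $f(z_j)=w_j$. Each of the others is the only critical point over some $q_i$.
\end{nota}

By a {\em monomial} we mean, up to sign, a product
$$
h=\prod_{i<j}(x_i-x_j)^{h_{ij}},\qquad h_{ij}=h_{ji}\in\Z,\qquad\sum_{j\ne i}h_{ij}=-4\ \text{ for all }i.
$$
For $S\subset X$ put
\begin{equation}
\label{eqn:gamma}
\gamma(S):=2|S|+\sum_{\substack{i<j\\ x_i,x_j\in S}}h_{ij}=-\frac12\sum_{x_i\in S,\ x_j\notin S}h_{ij}.
\end{equation}
This is an integer, and $\gamma(S)=\gamma(X\setminus S)$.

Write $f=P/Q$ and $P'Q-PQ'=\rho\prod_i(x-x_i)\prod_j(x-z_j)$. Let $V(x)$ and $V(z)$ be the Vandermonde products of the $x_i$ and of the $z_j$. We define
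\begin{equation}
\label{eqn:phi}
\varphi_h:=\frac{h\cdot\prod_iQ(x_i)^2\prod_jQ(z_j)^2}{\Res(P,Q)\,\rho^{d-2}\,V(x)\,V(z)\prod_{i,j}(x_i-z_j)^2},\qquad\eta_h:=\varphi_h\,dw,
\end{equation}
and extend the definition linearly in $h$.

\begin{lemm}
\label{lemm:inv}
For every monomial $h$, the form $\eta_h$ is regular and nowhere vanishing on $Y$. If a linear combination $h$ of monomials is alternating in each class, then $\eta_h$ descends to $\cR$.
\end{lemm}

\begin{proof}
Represent the critical points by vectors in $\C^2$, regard $P,Q$ as binary forms and replace differences by determinants. All factors of $\varphi_h$ become $\SL_2$-invariant. Rescaling a critical point by $\lambda$ divides $\rho$ by $\lambda$. So the degrees of $\varphi_h$ in $(P,Q)$, in $x_i$ and in $z_j$ are, respectively,
\begin{align*}
2(2d-2)-2d-2(d-2)&=0,\\
-4+2d+(d-2)-d-2(d-3)&=0,\\
2d+(d-2)-(d-4)-2(d+1)&=0.
\end{align*}
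Thus $\varphi_h$ is a function on $Y$. The only factors which can vanish on $Y$ are the $Q(z_j)$ with $j\le k$, at $w_j=\infty$. There we have $Q(z_j)^2dw_j=-P(z_j)^2d(1/w_j)$. This proves the first claim.

A permutation of the free critical points changes $V(z)$ and $dw$ by the same sign. A permutation of the critical points over one $q_i$ takes place within a class, so it changes $V(x)$ and an alternating $h$ by the same sign.
\end{proof}

\begin{rem}
Formula \eqref{eqn:phi} was suggested by L\"owner's matrix \cite{Lo}, with entries $(f(x_i)-f(x_j))/(x_i-x_j)$ off the diagonal and $f'(x_i)=0$ on it. This matrix has size $d+1$ and rank at most $d$. Its determinant cuts out a hypersurface in $M_{0,d+1}$, on which one can take Poincar\'e residues. Likewise, Lemma~\ref{lemm:two} below says that our monomials define log bicanonical forms on $\overline M_{0,d+1}$ (compare \cite{KT}). Neither interpretation is needed in the proofs.
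\end{rem}

Fix a monomial $h$ and a boundary arc. Suppose that one side of a node $e$ has degree $d'$ and contains the subset $S\subset X$. The {\em weight} of $e$ is
\begin{equation}
\label{eqn:weight}
\kappa_e:=\gamma(S)+c(c-1),\qquad c:=|S|-d'.
\end{equation}
Since $|X|=d+1$, passing to the other side replaces $c$ by $1-c$. Hence $\kappa_e$ does not depend on the side.

For a bubble $b$, let $n_b$ and $k_b$ be the numbers of points $x_i$ and $z_j$ on it, and let $r_b\ge1$ be the number of its nodes. Its degree over $T'$ is $\sum_{e\in b}m_e$, so the Hurwitz formula gives
\begin{equation}
\label{eqn:hur}
n_b+k_b=\sum_{e\in b}(m_e+1)-2 .
\end{equation}

\begin{prop}
\label{prop:order}
We have $v(\varphi_h)+\sum_bk_b=\sum_bC_b$, where $b$ runs over the bubbles and
\begin{equation}
\label{eqn:Cb}
C_b:=1-2n_b+\sum_{e\in b}\Bigl(\frac{\kappa_e-1}{m_e}+\frac{m_e-1}2\Bigr).
\end{equation}
\end{prop}

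\begin{proof}
Choose a main component $C_*$. By Lemma~\ref{lemm:inv} we may compute in a coordinate $x$ which specializes to a coordinate on $C_*$, with $x=\infty$ a general point of $C_*$. Take $Q$ monic. The leading coefficient of $P$ is $f(\infty)$, and $-\rho$ is the derivative of $f$ with respect to $1/x$ at $\infty$. Both have valuation $0$.

Call the side of $e$ not containing $C_*$ its {\em far} side. Let $\xi\ne\xi'$ be two of the critical points, zeros or poles of $f$. By the local equations of the nodes,
$$
v(\xi-\xi')=\sum 1/m_e,
$$
summed over the nodes with both $\xi$ and $\xi'$ on the far side. Suppose that the far side of $e$ has degree $d_e$ and contains a set $S_e$ of $n_e$ points $x_i$, together with $k_e$ points $z_j$. Factoring \eqref{eqn:phi} into differences, we obtain $v(\varphi_h)=\sum_eg_e/m_e$ with
$$
g_e=\gamma(S_e)-2n_e+2d_e(n_e+k_e)-d_e^2-\binom{n_e}2-\binom{k_e}2-2n_ek_e .
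$$

Put $\sigma_e=m_e$ if the bubble through $e$ is on the far side, and $\sigma_e=-m_e$ otherwise. A main component of degree $d'$ carries $2d'-2-\sum(m_{e'}-1)$ critical points, the sum being over its nodes. Add these numbers and the numbers \eqref{eqn:hur} over the far side of $e$. Each interior node contributes $2$, and there is one more component than there are interior nodes. Therefore
$$
n_e+k_e=2d_e-1+\sigma_e .
$$
Eliminating $k_e$, we find
$$
g_e=\kappa_e-n_e\sigma_e-\tfrac12(\sigma_e-1)(\sigma_e-2).
$$

Every node lies on exactly one bubble $b$. On $b$, exactly one node has $\sigma_e>0$, namely the one leading to $C_*$. Hence
$$
\sum_{e\in b}\frac{n_e\sigma_e}{m_e}=n_b,\qquad
\sum_{e\in b}\frac{(\sigma_e-1)(\sigma_e-2)}{2m_e}=\sum_{e\in b}\Bigl(\frac{m_e}2+\frac1{m_e}\Bigr)+\frac32(r_b-2).
$$
Together with \eqref{eqn:hur}, this gives $k_b+\sum_{e\in b}g_e/m_e=C_b$.
\end{proof}

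\section{Combinatorics}
\label{sect:comb}

We now choose monomials for which all the numbers $C_b$ are nonnegative.

\begin{defn}
\label{defn:good}
Assign a marked point $p(x)$ to every $x\in X_1\cup\dots\cup X_4$, so that each marked point receives points from at most two classes. Assign two different marked points $p'(y),p''(y)$ to every $y\in X_0$. The corresponding {\em good monomial} is
$$
h=\frac{\prod_{l=1}^4V(X_l)^3\cdot\prod_{i<j}(p_i-p_j)^{u_{ij}}}
{\prod(x-x')\cdot\prod_x(x-p(x))\cdot\prod_y(y-p'(y))^2(y-p''(y))^2}.
$$
The first product in the denominator is over the unordered pairs of points in different classes. The exponents $u_{ij}$ are chosen so that $h$ has degree $-4$ in each $p_i$.
\end{defn}

The degree in a point of a class is $3(a-1)-3a-1=-4$, and the degree in $y\in X_0$ is also $-4$. The three equations for the $u_{ij}$ have an integral solution, since the total degree $4a+4|X_0|$ of the denominator in the marked points is even. So $h$ is a monomial. For the rest of this section we assume that $h$ is good.

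\begin{nota}
For $S\subset X$ put $s_l=|S\cap X_l|$ and
$$
\alpha(S):=(s_1+s_2-s_3-s_4,\ s_1-s_2+s_3-s_4,\ s_1-s_2-s_3+s_4).
$$
The coordinates $\alpha_1,\alpha_2,\alpha_3$ all have the parity of $s_1+s_2+s_3+s_4$. Since the classes have equal size, $\alpha(X\setminus S)=-\alpha(S)$. We write $|\alpha|^2=\sum\alpha_i^2$ and
$$
\gamma(S)=\tfrac12|\alpha(S)|^2+\beta(S).
$$
Then $\beta(S)=\beta(X\setminus S)$.
\end{nota}

One of $S$ and $X\setminus S$ contains at most one marked point, so the next lemma always applies to one of them.

\begin{lemm}
\label{lemm:beta}
If $S$ contains no marked point, then
$$
\beta(S)=\tfrac12(s_1+s_2+s_3+s_4)+2s_0 .
$$
If $S$ contains exactly one marked point, then $\beta(S)\ge2-\frac12\max_i|\alpha_i(S)|$.
\end{lemm}

\begin{proof}
With $l,l'$ running from $1$ to $4$, the points of the classes contribute
$$
2\sum_ls_l+3\sum_l\binom{s_l}2-\sum_{l<l'}s_ls_{l'}=\frac12|\alpha(S)|^2+\frac12\sum_ls_l
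$$
to the first expression in \eqref{eqn:gamma}. Each point of $S\cap X_0$ contributes $2$. This proves the first formula.

Adding a marked point $p$ to $S$ adds $2$. It subtracts at most $2s_0$ for the points of $X_0$, and at most $s_l+s_{l'}$ for the points $x$ with $p(x)=p$, for some $l\ne l'$. Finally, $\frac12(s_1+\dots+s_4)-s_l-s_{l'}=\pm\frac12\alpha_i$ for some $i$.
\end{proof}

\begin{lemm}
\label{lemm:two}
We have $\gamma(S)\ge2$ for every $S\ne\emptyset,X$. Consequently $\kappa_e\ge2$ whenever both sides of $e$ have positive degree.
\end{lemm}

\begin{proof}
By Lemma~\ref{lemm:beta}, the only case to check is that of a nonempty $S$ contained in the union of the classes. Then $\gamma(S)=\frac12(|\alpha|^2+|S|)$. If $\alpha=0$, then $|S|\ge4$. Otherwise $|\alpha|^2\ge3$, by parity.

For the second claim, note that $c(c-1)\ge0$ in \eqref{eqn:weight}. If one side contains no point of $X$, then $c\le-1$ for that side, and $c(c-1)\ge2$.
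\end{proof}

\begin{lemm}
\label{lemm:small}
Let $b$ be a bubble with $n_b\le1$. Then $C_b\ge0$, and $C_b>0$ if $k_b\ge1$. If $n_b=0$, then $C_b\ge1$ for $k_b=1$ and $C_b>1$ for $k_b\ge2$.
\end{lemm}

\begin{proof}
If $r_b\ge2$, then Lemma~\ref{lemm:two} applies to every node of $b$. Each term of the sum in \eqref{eqn:Cb} is at least $\frac1{m_e}+\frac{m_e-1}2\ge1$. Hence $C_b\ge3-2n_b$.

If $b$ has a single node $e$, of index $m$, then $b$ itself is a side of $e$, of degree $0$. Thus $\kappa_e=2n_b$, and we have
$$
\begin{array}{c|c|c}
n_b&k_b&C_b\\ \hline
0&m-1&(m-1)(m+2)/(2m)\\
1&m-2&(m-1)(m-2)/(2m)
\end{array}
$$
The claims follow.
\end{proof}

The last lemma treats collisions of critical points within one fiber. It is the reason for introducing the four classes.

\begin{lemm}
\label{lemm:large}
If $n_b\ge2$, then $C_b\ge\frac12$.
\end{lemm}

\begin{proof}
The points of $X$ on $b$ lie over the same $q_i$, hence in one class. After renumbering the classes we may assume that this is $X_1$. For a node $e\in b$ consider the side not containing $b$. It has positive degree. Let $S$ and $c$ be as in \eqref{eqn:weight} for this side, and put $\alpha=\alpha(S)$, $\beta=\beta(S)$ and $m=m_e$.

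As $e$ varies, these sides together contain all main components and all points of $X$ not on $b$. Therefore
$$
\sum_{e\in b}\alpha=-n_b\,(1,1,1),\qquad\sum_{e\in b}c=1-n_b .
$$
We can thus rewrite \eqref{eqn:Cb} as $C_b=\frac12+\sum_{e\in b}M_e/m_e$, where
\begin{equation}
\label{eqn:M}
M_e:=\gamma(S)+c(c-1)-1+\frac{m(m-1)}2+\frac m2(\alpha_1+\alpha_2+\alpha_3+c).
\end{equation}
We claim that $M_e\ge0$. Since $M_e\in\frac12\Z$, it suffices to prove that $M_e>-\frac12$. Completing squares gives
\begin{equation}
\label{eqn:sq}
M_e=\frac12\sum_{i=1}^3\Bigl(\alpha_i+\frac m2\Bigr)^2+\Bigl(c+\frac{m-2}4\Bigr)^2+\frac{(m-2)^2}{16}+\beta-\frac32 .
\end{equation}
Let $S'$ be the one of $S$ and $X\setminus S$ which contains at most one marked point.

\medskip\noindent
{\bf Case 1.} $S'$ contains a marked point. Then $\beta\ge2-\frac12|\alpha_i|$ for some $i$. Moreover,
$$
\frac12\Bigl(\alpha_i+\frac m2\Bigr)^2-\frac{|\alpha_i|}2\ge\frac12\Bigl(|\alpha_i|-\frac m2\Bigr)^2-\frac{|\alpha_i|}2\ge-\frac m4-\frac18 .
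$$
By \eqref{eqn:sq},
$$
M_e\ge\frac{(m-2)^2}{16}-\frac m4+\frac38=\frac{(m-4)^2}{16}-\frac38>-\frac12 .
$$

\medskip\noindent
{\bf Case 2.} $S'$ contains no marked point and $|S'|\ge2$. Then $\beta\ge1$, so $M_e\ge-\frac12$. Equality would require $m=2$, $\alpha=(-1,-1,-1)$ and $\beta=1$. But $\beta=1$ means that $S'$ consists of two points of the classes, and then the $\alpha_i$ are even.

\medskip\noindent
{\bf Case 3.} $S'$ contains no marked point and $|S'|\le1$. Since $X\setminus S$ contains the $n_b\ge2$ points on $b$, we have $S'=S$ and $\gamma(S)=2|S|$. Let $u+1$ be the degree of the side, so that $u\ge0$ and $c=|S|-u-1$. For both values of $|S|$,
$$
\gamma(S)+c(c-1)-1\ge u^2+u+1,\qquad\alpha_1+\alpha_2+\alpha_3+c\ge-u-1 .
$$
Now \eqref{eqn:M} gives
$$
M_e\ge u^2+u+1+\frac{m(m-u-2)}2\ge u^2+u+1-\frac{(u+2)^2}8>0. \qedhere
$$
\end{proof}

\section{General type results}
\label{sect:gen}

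\begin{prop}
\label{prop:L2}
For every good monomial $h$, the form $\eta_h$ is square integrable on $Y$.
\end{prop}

\begin{proof}
We check the conditions of Lemma~\ref{lemm:L2} by means of Proposition~\ref{prop:order}. All $C_b$ are nonnegative, by Lemmas~\ref{lemm:small} and~\ref{lemm:large}.

Consider an arc of kind (I) at a point $q_i$ whose critical points belong to $X$. Then $\sum k_b=|J|\ge1$. Some bubble has $k_b\ge1$, and for it $C_b>0$. Hence $v(\varphi_h)+|J|>0$.

For all other arcs no point of $X$ lies on a bubble. We have $\sum k_b=|J|+1$ in case (I) and $\sum k_b=|J|$ in case (II). In both cases $\sum k_b\ge2$, and the required inequality is $\sum C_b>1$. It follows from the last part of Lemma~\ref{lemm:small}.
\end{proof}

\begin{thm}
\label{thm:R}
If $n>d$ and $(d,\ba)$ is balanced, then a smooth projective model of any component of $\cR$ has generically finite canonical map.
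\end{thm}

\begin{proof}
A square integrable holomorphic form of top degree on a Zariski open subset of a smooth projective variety extends to the whole variety. By Lemma~\ref{lemm:inv} and Proposition~\ref{prop:L2}, every linear combination of good monomials which is alternating in each class thus gives a canonical form on the model. Let $K$ be the field generated by the ratios of these forms.

Place $p_1,p_2,p_3$ at $0,1,\infty$. The determinants involving $p_3$, and those involving only marked points, are then $\pm1$. Fix a class $X_l$ and assign the three other classes to $p_1,p_2,p_3$, one to each. Fix also the choices for $X_0$. For $I\subset X_l$, assign $I$ to $p_3$ and $X_l\setminus I$ to $p_1$. This gives good monomials
$$
h_I=\pm h_\emptyset\prod_{x\in I}x ,
$$
and $h_\emptyset$ is alternating in each class. Summing over all $I$ of a given size, with suitable signs, we see that $K$ contains the elementary symmetric functions of $X_l$.

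For $y\in X_0$, changing the pair $\{p'(y),p''(y)\}$ from $\{p_1,p_2\}$ to one of the other two pairs multiplies $h_\emptyset$ by $\pm y^2$ or $\pm(y-1)^2$. Hence $y\in K$.

So all points of $X$ are algebraic over $K$. These points determine $f$. Indeed, if $P/Q$ and $P_1/Q_1$ both have them as critical points with the prescribed values, then the form $P_1Q-PQ_1$ of degree $2d$ has $d+1$ double zeros, and vanishes. Therefore $K$ has transcendence degree $k$.
\end{proof}

Simply branched covers with given branch points exist, and $\ba=(1,\dots,1)$ is balanced. Thus Proposition~\ref{prop:rat} and Theorem~\ref{thm:R} prove Corollary~B.

\section{Moduli spaces}
\label{sect:mod}

Let $\Ga\subset\PSL_2(\Z)$ have index $\mu$ and genus zero, with $e_2$ and $e_3$ elliptic points of orders $2$ and $3$ and with $e_\infty$ cusps. By the genus formula,
$$
\mu+3e_2+2e_3=6N,\qquad N:=e_2+e_3+e_\infty-2 .
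$$
We take the $q_i$ in Notations~\ref{nota:R} to be elliptic points of order two. From now on we remove from $\cR$ the maps for which some free critical value is an elliptic point. Let $\tilde\Ga$ be the preimage of $\Ga$ in $\SL_2(\Z)$.

We recall the dictionary between covers and fibrations (\cite{Kod}, \cite{BT}, \cite[\S\S2--4]{BPT}). For $f\in\cR$, the Jacobian fibrations with $j$-map $j_\Ga\circ f$ differ by quadratic twists. Each is determined by the set of its $*$-fibers, and a twist changes this set at an even number of points. Before twisting, the singular fibers are as follows:
\begin{itemize}
\item multiplicative fibers over the cusps;
\item fibers of type ${\rm II}$ over the elliptic points of order three;
\item fibers of type ${\rm III}$ at the unramified points of $f$ over the elliptic points of order two.
\end{itemize}
With $\ell$ $*$-fibers the Euler characteristic is $6(Nd-n+\ell)$, and it is divisible by $12$. So a fibration $\E_f$ without $*$-fibers exists exactly when
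\begin{equation}
\label{eqn:par}
r:=(Nd-n)/2\in\Z ,
\end{equation}
and it is then unique. Its monodromy group contains $-1$, because there are fibers of type ${\rm III}$. This group equals $\tilde\Ga$ unless $f$ factors through $M_{\Ga'}$ for a proper subgroup $\Ga'\subset\Ga$. When it equals $\tilde\Ga$, the fibration determines $f$ up to $\PGL_2$ and $H_\Ga$.

\begin{proof}[Proof of the Theorem]
The general member of $\cF$ is $\E_f$, with $f$ in some component $\cR'$ of $\cR$. The maps which factor through a proper subgroup form a closed subset of $\cR'$, and it does not contain this $f$. So a dense open part of $\cR'$ maps to $\cF_{r,\tilde\Ga}$. Since $\cF$ is an irreducible component, it is the closure of the image.

An element of $H_\Ga$ which carries one member of $\cR'$ to another preserves $\sum a_iq_i$, and is therefore trivial. Hence $\cR'$ is birational to $\cF$. Now apply Proposition~\ref{prop:rat} and Theorem~\ref{thm:R}.
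\end{proof}

To produce examples we need a converse.

\begin{lemm}
\label{lemm:comp}
Assume \eqref{eqn:par} and $\mu\ge4$. Let $\cR'$ be a component of $\cR$ consisting of covers with monodromy group $\mathfrak S_d$. Then the fibrations $\E_f$, for general $f\in\cR'$, are dense in a moduli space of type $(d,\ba)$ in $\cF_{r,\tilde\Ga}$.
\end{lemm}

\begin{proof}
A general $f\in\cR'$ is indecomposable and has a branch point which is neither elliptic nor a cusp. So it does not factor through a proper subgroup, and $\E_f\in\cF_{r,\tilde\Ga}$. It remains to show that every small one-parameter deformation $\E_t$ of $\E_0=\E_f$ inside $\cF_{r,\tilde\Ga}$ comes from $\cR'$.

Let $g_2,g_3$ be Weierstrass coefficients of the family. After a finite base change, the $j$-map of $\E_t$ is $j_\Ga\circ f_t$ for $t\ne0$. Suppose that the graph of $f_t$ acquires a vertical component over a point $p$ as $t\to0$. Then the graph of the $j$-map acquires one of multiplicity at least $\mu$. This multiplicity is at most
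$$
\min(3\nu_p(g_2),2\nu_p(g_3)),
$$
where $\nu_p$ is the order of vanishing at $p$ for $t=0$. By the list of fibers of $\E_f$, the minimum is at most $3$, a contradiction.

Hence $f_t$ converges to a map of the same degree. After applying an element of $H_\Ga$, this map is $f$. Near a fixed critical point of $f$ the fibers of $\E_t$ are smooth, so $f_t$ has no unramified preimage of $q_i$ there. Thus the critical point stays over $q_i$, and $f_t\in\cR$. Since $\cR$ is smooth, $f_t\in\cR'$. Finally, the displayed minimum is at least $6$ at a $*$-fiber, so by semicontinuity $\E_t$ has none. Therefore $\E_t=\E_{f_t}$.
\end{proof}

\begin{proof}[Proof of Corollary A]
Take
$$
d=4a+2,\qquad\ba=(a,a,a,a,1,1,1,1).
$$
This type is balanced, $n=4a+4>d$ and $k=4a-2$. Condition \eqref{eqn:par} holds because $d$ and $n$ are even, and $\mu\ge e_2\ge8$.

We first choose the points $q_i$. The group $H_\Ga$ acts freely on the elliptic points, since $j_\Ga$ is unramified there. Fix $q_1,q_2,q_3$. If the stabilizer of $\{q_1,q_2,q_3,q_4\}$ is nontrivial, it contains an involution which exchanges two of $q_1,q_2,q_3$ and sends the third to $q_4$. This excludes at most three of the at least five choices of $q_4$. Take one of the others, and choose $q_5,\dots,q_8$ arbitrarily. As $a\ge2$, the divisor $\sum a_iq_i$ has trivial stabilizer.

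Next we construct a cover. Let $\tau_i=(i,i+1)\in\mathfrak S_d$. For $l=1,\dots,4$ let $\pi_l$ be the product of the $a$ disjoint transpositions $\tau_i$ with $i\le4a$ and $i\equiv l\pmod4$. The permutation $\pi_1\pi_2\pi_3\pi_4\tau_{d-1}$ is a product of all the $\tau_i$, each taken once, so it is a $d$-cycle. Write its inverse as a product of $d-1$ transpositions. These generate $\mathfrak S_d$.

We have obtained four involutions $\pi_l$ and $d=4+k$ transpositions with product $1$. They define a connected cover with $2d-2$ simple critical points, hence of genus zero. It belongs to $\cR$ and has monodromy group $\mathfrak S_d$. Lemma~\ref{lemm:comp} gives a moduli space of type $(d,\ba)$, and by the Theorem it is of general type.
\end{proof}

\end{document}
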